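# Minimax rates for quantile regression with errors in the covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate for linear quantile regression when the covariates are observed with additive errors. Suppose that the conditional density of the response is $\alpha$-Hölder near the quantile, that the errors are ordinary smooth of order $\beta>1/2$, and that $s$ of the $d$ coefficients are nonzero. Then the rate is $(s\log(\mathrm ed/s)/n)^{(\alpha+1)/(2\alpha+2\beta+1)}$. The design needs no density, and the error law may be learned from a second sample of comparable size. For normal errors and a bounded design of fixed dimension, the rate is $(\log\log n/\log n)^{\alpha+1}$. For Laplace and for normal errors, every estimator fails to be $\sqrt n$-consistent at some fixed, infinitely smooth distribution. An adaptive procedure is also given.

*Keywords:* adaptive estimation; errors in variables; minimax rates; quantile regression; random Fourier multiplier; sparsity.

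## 1. Introduction

Regression quantiles (Koenker and Bassett [13]) are often applied to covariates that cannot be measured exactly. Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(X,Y)\in\mathbb R^d\times\mathbb R$ with
$$Y=X^\top\theta+e,\qquad P(e\le 0\mid X)=\tau, \tag{1.1}$$
for a given $\tau\in(0,1)$. We want to estimate $\theta$ from the responses $Y_i$ and the proxies
$$W_i=X_i+\varepsilon_i,$$
where the errors $\varepsilon_i$ are i.i.d. and independent of the $(X_i,Y_i)$. Some coordinates of $\varepsilon_i$ may vanish, which covers an intercept and exactly measured covariates.

The error law is accessible through an independent sample $\varepsilon_1^*,\dots,\varepsilon_m^*$, and we put $N=n\wedge m$. A known law corresponds to $m=\infty$. Two replicates with symmetric errors also fit this setting: use the averages from one half of the units and the half-differences from the other.

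In mean regression, correcting the Gram matrix restores the error-free rate, also in high dimensions; see Loh and Wainwright [16] and Belloni, Rosenbaum and Tsybakov [1]. The score of quantile regression has a jump, and its correction has proved much harder. He and Liang [10] assume that $(e,\varepsilon)$ is spherically symmetric, and Wei and Carroll [24] that all conditional quantiles are linear. Schennach [20] uses instruments, Firpo, Galvao and Song [8] use replicates, and Chesher [3] expands for small errors.

Closest to our setting are Wang, Stefanski and Zhu [23], who smooth the loss and correct it for normal or Laplace errors. Wu, Ma and Yin [25] treat censored responses in this way, and Kaul and Koul [12] sparse models. Several of these papers state $\sqrt n$-limit theorems under additional conditions, most recently Li, Ma and Wang [14] for normal errors. To our knowledge, the optimal rate in (1.1) was not known for any nondegenerate error law. Nor was it known whether smoothness alone permits $\sqrt n$-consistency.

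Our starting point is the analysis of a single deconvolved quantile by Dattner, Reiß and Trabs [6], which builds on Dattner, Goldenshluger and Juditsky [5] and Neumann [19]. They split the step function into a smooth step and a square-integrable part carrying the jump. Plancherel's identity controls the latter, and the estimated deconvolution operator is treated as a random Fourier multiplier. In regression the same idea applies along the line $\{t\eta:t\in\mathbb R\}$ in frequency space, where $\eta$ is a candidate for $\theta$. The new difficulties are that the multiplier depends on the parameter, that a second multiplier is needed for the factor $X$ in the score, and that the corrected loss is not convex.

Section 2 gives matching upper and lower bounds and answers the $\sqrt n$ question in the negative. In fixed dimension the ordinary smooth lower bound holds even in the model of [24]. Section 3 shows that one estimator adapts both to $\alpha$ and to the smoothness of the scalar error $\theta^\top\varepsilon$. Section 4 contains the proofs.

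## 2. Convergence rates

### 2.1. Setting and upper bounds

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_q$ for the norm of $L^q(P)$ and $\|\cdot\|_{C^\alpha(I)}$ for the Hölder norm. Constants, including those in $\lesssim$, do not depend on $n,m,s,d$, unless $d$ is declared fixed. Let $0<r\le1\le R$.

**Assumption A** (in force throughout). The Fourier transform $\varphi_K$ of the kernel $K$ is even and infinitely differentiable, takes values in $[0,1]$, equals one near zero and vanishes outside $[-1,1]$.

For $\alpha>0$ and $1\le s\le d$, let $\mathcal C_s^\alpha(R,r)$ be the class of laws satisfying (1.1) and the following conditions:

1. $|\theta|\le R$, and $\theta$ has at most $s$ nonzero entries.
2. $E(v^\top X)^2\ge r$ and $\|v^\top X\|_4\le R$ for all unit vectors $v$.
3. $e$ has a conditional density $p(\cdot\mid X)\le R$, which is at least $r$ on $[-r,r]$ and satisfies $E\|p(\cdot\mid X)\|^2_{C^\alpha([-r,r])}\le R^2$.

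Let $\varphi_\varepsilon$ be the characteristic function of $\varepsilon$. The class $\mathcal D(R)$ consists of the centred error laws with $\|v^\top\varepsilon\|_8\le R$ for unit vectors $v$ and $|\nabla\varphi_\varepsilon|\le R|\varphi_\varepsilon|$. By Gronwall's inequality, the last condition implies
$$|\varphi_\varepsilon(u)|\ge \mathrm e^{-R|u-u'|}|\varphi_\varepsilon(u')|. \tag{2.1}$$
The subclass $\mathcal D^\beta(R)$ is defined by $|\varphi_\varepsilon(u)|\ge R^{-1}(1+|u|)^{-\beta}$.

Put $a_b(z)=\int_{-\infty}^{z/b}K-\tau$ for $0<b\le1$. The population score, which vanishes at $\theta$, and its smoothed version are
$$G(\eta)=E[X(\mathbf 1\{Y\le X^\top\eta\}-\tau)],\qquad G_b(\eta)=E[Xa_b(X^\top\eta-Y)].$$
Fix $\eta$ with $|\eta|\le R$, and let $\varphi(t)=\varphi_\varepsilon(t\eta)$ and $\gamma(t)=E[\varepsilon\,\mathrm e^{it\eta^\top\varepsilon}]$. From $k$ observed errors we form
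$$\hat\varphi(t)=\frac1k\sum_{h=1}^k\mathrm e^{it\eta^\top\varepsilon_h^*},\qquad \hat\gamma(t)=\frac1k\sum_{h=1}^k\varepsilon_h^*(\mathrm e^{it\eta^\top\varepsilon_h^*}-1),\qquad \hat\mu=\frac{\mathbf 1\{|\hat\varphi|\ge k^{-1/2}\}}{\hat\varphi}.$$
The truncation is Neumann's [19]. The next lemma controls the two random multipliers $\hat\mu$ and $\hat\gamma\hat\mu^2$. Its factor $\bar t=|t|\wedge1$ cancels the pole in the Fourier transform of the step function.

**Lemma 2.1.** *For errors in $\mathcal D(R)$, $k\ge4\mathrm e^{2R^2}$, $j\le d$ and $t\in\mathbb R$,*
$$\|\hat\mu-1\|_2+\|\hat\gamma_j\hat\mu^2\|_2\lesssim\frac{\bar t}{|\varphi|},\qquad \|\varphi\hat\mu-1\|_2+\|\hat\mu(\gamma_j-\hat\gamma_j\varphi\hat\mu)\|_2\lesssim\frac{\bar t}{\sqrt k\,|\varphi|}.$$

With $z=w^\top\eta-y$, we define the corrected score
$$\xi_b(w,y)=w\,a_1(z)+\frac1{2\pi}\int\frac{\mathrm e^{itz}}{it}\Big\{\varphi_K(bt)\big(w\hat\mu(t)-\hat\gamma(t)\hat\mu(t)^2\big)-\varphi_K(t)w\Big\}dt. \tag{2.2}$$
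This is the splitting of [6], carried out in the frequency domain. The first term is a bounded smooth step, and the second is square integrable in $z$. Let $\bar\xi_b$ be the average of $\xi_b(W_i,Y_i)$ over $k$ observations.

**Proposition 2.2.** *For laws in $\mathcal C_s^\alpha(R,r)$ and under the conditions of Lemma 2.1,*
$$|G_b(\eta)-G(\eta)|\le C_1\big(b^{\alpha+1}+b|\eta-\theta|\big), \tag{2.3}$$
$$E\big(\bar\xi_{b,j}-G_{b,j}(\eta)\big)^2\le \frac{C_0V_b}{k},\qquad V_b=\int_0^{1/b}\frac{dt}{(1+t)^2|\varphi_\varepsilon(t\eta)|^2}. \tag{2.4}$$
*The constant $C_0$ depends only on $R$ and $K$.*

We use these scores in a gradient iteration with fresh data at every step. Then only the population score has to be well behaved, and no nonconvex criterion is minimised. Hard thresholding with an enlarged support follows Jain, Tewari and Kar [11]. Liu, Li and Caramanis [15] combine it with coordinatewise medians.

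Put $\kappa=r^4/(8R^7)$ and $\bar s=d\wedge\lceil(1+16\kappa^{-2})s\rceil$. The map $\Pi$ keeps the $\bar s$ entries of largest modulus and then projects onto the ball of radius $R$. Let
$$\nu=\frac N{s\log(\mathrm ed/s)},\qquad J=\lceil3\log(\mathrm ed/s)\rceil,\qquad L=\lceil\log^2\nu\rceil.$$
Divide both samples into disjoint batches of sizes $M_l=\lfloor N/(2l^2)\rfloor$, $l=1,\dots,L$. Divide batch $l$ into $J$ groups of size $k_l=\lfloor M_l/J\rfloor$, and let $\hat G_b^{(l)}(\eta)$ be the coordinatewise median of the $J$ resulting averages $\bar\xi_b$. Starting from $\eta_L=0$, set
$$\eta_{l-1}=\Pi\big(\eta_l-R^{-3}\hat G_b^{(l)}(\eta_l)\big),\quad l=L,\dots,1,\qquad\hat\theta=\eta_0. \tag{2.5}$$
As in [6], the rate function is
$$\psi_\nu(\alpha,\beta)=\begin{cases}\nu^{-1/2},&0\le\beta<1/2,\\(\log\nu/\nu)^{1/2},&\beta=1/2,\\ \nu^{-(\alpha+1)/(2\alpha+2\beta+1)},&\beta>1/2.\end{cases}$$

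**Theorem 2.3.** *Let $\alpha,\beta>0$ and use the bandwidth $b^*=\nu^{-1/(2\alpha+2(\beta\vee1/2)+1)}$. There are constants $C,\nu_0$, depending only on $\alpha,\beta,R,r,K$, such that for $\nu\ge\nu_0$*
$$E|\hat\theta-\theta|^2\le C\psi_\nu(\alpha,\beta)^2$$
*uniformly over $\mathcal C^\alpha_s(R,r)$ and $\mathcal D^\beta(R)$.*

### 2.2. Lower bounds

The lower bounds concern a fixed, known error law and bounded covariates. Fan's device of a heavy-tailed reference density [7] is then unavailable, and we use exponential tilting instead.

**Assumption B.** The vector $\varepsilon'$ of the first $d_0$ errors is independent of the remaining errors. There are $\theta^\circ\in\mathbb R^{d_0}\setminus\{0\}$, a finite set $\Omega\subset\mathbb R^{d_0}$ and $A>0$ such that:

- (i) $\varepsilon'$ has a density $f_\varepsilon(x)\ge A^{-1}\min_{\omega\in\Omega}\mathrm e^{-2\omega^\top x}$.
- (ii) For all $\omega\in\Omega$, $t\in\mathbb R$ and $u\in\mathbb R^{d_0}$, we have $E\mathrm e^{\omega^\top\varepsilon'}<\infty$ and
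$$\big|E\mathrm e^{(\omega+it\theta^\circ+iu)^\top\varepsilon'}\big|\le A(1+|t|)^{-\beta}(1+|u|)^A.$$

We identify $\theta^\circ$ with $(\theta^\circ,0)\in\mathbb R^d$.

Independent errors with characteristic functions $(1+u_j^2)^{-\beta_j/2}$ satisfy the assumption with $\Omega=\{\pm3/4\}^{d_0}$ and $\beta=\sum_{j:\theta^\circ_j\ne0}\beta_j$. Laplace errors are the case $\beta_j=2$. The multivariate Laplace law, with characteristic function $(1+|u|^2)^{-1}$, satisfies it with $\beta=2$ and with $\Omega$ a fine net of the sphere of radius $3/4$. For both examples, use $|1-(\omega+iu)^\top(\omega+iu)|\ge1-|\omega|^2+|u|^2$ and the fact that the densities are $\gtrsim\mathrm e^{-5|x|/4}$ (coordinatewise in the first example).

**Theorem 2.4.** *Grant Assumption B with $\beta>1/2$. Let $\alpha>0$, let $R$ be large enough and $r$ small enough. Suppose $s\ge d\wedge(d_0+1)$ and $\nu=n/(s\log(\mathrm ed/s))\ge2$. There is $c>0$, depending only on $\alpha,\tau$ and the quantities in Assumption B, such that every estimator $\bar\theta$ satisfies the following.*

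- *(i) $\sup_{\mathcal C_s^\alpha(R,r)}E|\bar\theta-\theta|^2\ge c\,\psi_\nu(\alpha,\beta)^2$.*
- *(ii) For each $j\le d_0$, $\sup E(\bar\theta_j-\theta_j)^2\ge c\,\psi_n(\alpha,\beta)^2$. Here the supremum runs only over those laws in $\mathcal C_s^\alpha(R,r)$ for which all conditional quantiles of $Y$ are affine in $X$.*

A minimax bound does not rule out an estimator that is $\sqrt n$-consistent at each fixed law. The next theorem does. Call a law satisfying (1.1) *smooth* if $X$ has a compactly supported $C^\infty$ density and the conditional density of $Y$ is positive, bounded and $C^\infty$ in $(x,y)$.

**Theorem 2.5.** *Fix $d$ and any sequence of estimators $\bar\theta_n$.*

- *(i) Under Assumption B with $\beta>1/2$, there is a smooth law under which $\sqrt n\,|\bar\theta_n-\theta|$ is not bounded in probability.*
- *(ii) If $\varepsilon\sim\mathcal N(0,\Sigma)$ with $\Sigma\ne0$, there is a smooth law under which $n^\rho|\bar\theta_n-\theta|$ is not bounded in probability for any $\rho>0$.*

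### 2.3. Discussion and extension

For $\beta>1/2$, $s\ge2\wedge d$ and $m\gtrsim n$, Theorems 2.3 and 2.4 identify the minimax rate over $\mathcal C_s^\alpha(R,r)$ and $\mathcal D^\beta(R)$, jointly in $n$, $s$ and $d$. In fixed dimension the rate is $n^{-(\alpha+1)/(2\alpha+5)}$ for multivariate Laplace errors. It is $n^{-(\alpha+1)/(2\alpha+4d_0+1)}$ for independent Laplace errors on $d_0$ covariates.

For $\beta<1/2$ the error-free rate is attained, and for $\beta=1/2$ it is attained up to a logarithm. We do not claim that this logarithm is necessary, nor that the dependence on $m$ is optimal when $m\ll n$.

By Theorem 2.5, any $\sqrt n$-limit theorem for (1.1) with Laplace or normal errors needs hypotheses that exclude some smooth laws. For normal errors we can also give the exact rate.

**Theorem 2.6.** *Fix $d$, and let $\varepsilon\sim\mathcal N(0,\Sigma)$ with known $\Sigma\ne0$. For $\alpha>0$, $R$ large enough and $r$ small enough,*
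$$\inf_{\bar\theta}\sup E|\bar\theta-\theta|^2\asymp\Big(\frac{\log\log n}{\log n}\Big)^{2\alpha+2},$$
*where the supremum runs over the laws in $\mathcal C_d^\alpha(R,r)$ with $|X|\le R$.*

The resolution $\log\log n/\log n$ is the one Meister [18] found for deconvolving compactly supported densities. Here only the covariates are bounded.

## 3. Adaptive estimation

The bandwidth $b^*$ depends on $\alpha$ and $\beta$. Moreover, the examples after Assumption B suggest that the relevant $\beta$ depends on the unknown $\theta$. We therefore choose a bandwidth at every step of (2.5) by the method of Goldenshluger and Lepski [9]. Applying this method to gradients is an idea of Chichignoud and Loustau [4].

Let $N\ge3$, and define $L$, $M_l$ and $k_l$ as before, now with
$$\nu=\frac N{s\log(Nd)},\qquad J=\lceil80\log(Nd)\rceil.$$
Write $\|z\|_*$ for the Euclidean norm of the $2\bar s\wedge d$ largest entries of $z$ in modulus.

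At step $l$, let $\tilde\varphi$ be the empirical characteristic function of the $M_l$ values $\eta_l^\top\varepsilon^*_h$ in the batch. Let $\tilde V_b$ be $V_b$ with $\tilde\varphi(t)$ in place of $\varphi_\varepsilon(t\eta)$. Abbreviating $\hat G_b=\hat G_b^{(l)}(\eta_l)$, put
$$\mathcal B=\Big\{b=2^{-i}\in[1/N,1]:\inf_{|t|\le1/b}|\tilde\varphi(t)|\ge2k_l^{-1/2}\Big\},\qquad\sigma_b=4\mathrm e\,(2\bar sC_0\tilde V_b/k_l)^{1/2},$$
$$\Lambda_b=\max_{b'\in\mathcal B,\ b'\le b}\big(\|\hat G_b-\hat G_{b'}\|_*-2\sigma_{b'}\big)_+,\qquad\hat b\in\arg\min_{b\in\mathcal B}(\Lambda_b+2\sigma_b).$$
Use $\hat G_{\hat b}$ in (2.5), or zero if $\mathcal B$ is empty, and call the final iterate $\tilde\theta$. This estimator depends on $R$, $r$ and $s$, but not on $\alpha$ or $\beta$.

**Theorem 3.1.** *For all $\alpha>0$ and $\beta\ge0$ there are $C,\nu_0$ such that, for $\nu=N/(s\log(Nd))\ge\nu_0$,*
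$$E|\tilde\theta-\theta|^2\le C\psi_\nu(\alpha,\beta)^2$$
*uniformly over all laws in $\mathcal C_s^\alpha(R,r)$ and errors in $\mathcal D(R)$ with $|\varphi_\varepsilon(t\theta)|\ge R^{-1}(1+|t|)^{-\beta}$ for $t\in\mathbb R$.*

Only the decay in the direction of the true coefficient enters. If the mismeasured covariates have no effect, the rate is $(s\log(Nd)/N)^{1/2}$. If $N^c\le d$ and $s\le d^{1-c}$ for some $c>0$, adaptation costs only a constant. In fixed dimension it costs a logarithm, and this is unavoidable.

**Proposition 3.2.** *Fix $d$ and grant the conditions of Theorem 2.4. There is a law $P_0\in\bigcap_{\alpha'>0}\mathcal C_s^{\alpha'}(R,r)$ with the following property. If $E_{P_0}|\bar\theta_n-\theta|^2\lesssim n^{-\rho}\psi_n(\alpha,\beta)^2$ for some $\rho>0$, then for large $n$*
$$\sup_{\mathcal C_s^\alpha(R,r)}E|\bar\theta_n-\theta|^2\gtrsim\psi_{n/\log n}(\alpha,\beta)^2.$$

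## 4. Proofs

### 4.1. Proofs for Section 2

#### 4.1.1. Proof of Lemma 2.1

Let $D=\sqrt k|\hat\varphi-\varphi|$. Since $|\mathrm e^{itz}-1|\le2\wedge\bar t(2+|z|)$, the Marcinkiewicz–Zygmund inequality gives
$$\|D\|_8\lesssim\bar t,\qquad\|\hat\gamma_j-\gamma_j\|_4\lesssim k^{-1/2}\bar t.$$
By (2.1), $|\varphi|\ge\mathrm e^{-R^2}$ for $|t|\le1$. We also have $|\gamma|\le R|\varphi|$ and $|\gamma_j|+|1-\varphi|\lesssim|t|$. Hence $|\gamma_j|\lesssim\bar t|\varphi|$.

The bounds $|\hat\mu|\le\sqrt k$ and $|\varphi\hat\mu|\le1+D$ always hold. If $\hat\mu\ne0$, then
$$|\varphi\hat\mu-1|=k^{-1/2}D|\hat\mu|\le k^{-1/2}D(1+D)/|\varphi|. \tag{4.1}$$
If $\hat\mu=0$, then $|\varphi\hat\mu-1|=1\le k^{-1/2}(1+D)/|\varphi|$. For $|t|\le1$ we have $|\varphi|\ge2k^{-1/2}$, so $\hat\mu=0$ forces $D\ge1$, and the final bound in (4.1) still applies. Therefore, for all $t$,
$$\|\varphi\hat\mu-1\|_4\lesssim k^{-1/2}\bar t/|\varphi|.$$
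The second assertion now follows from Hölder's inequality and
$$|\hat\mu(\gamma_j-\hat\gamma_j\varphi\hat\mu)|\le R(1+D)|1-\varphi\hat\mu|+\frac{(1+D)^2}{|\varphi|}|\hat\gamma_j-\gamma_j|.$$

For the first assertion, use $\hat\mu-1=\{(\varphi\hat\mu-1)+(1-\varphi)\}/\varphi$ when $|t|\le1$, and $|\hat\mu-1|\le(2+D)/|\varphi|$ otherwise. Finally,
$$|\hat\gamma_j\hat\mu^2|\le|\gamma_j|\frac{(1+D)^2}{|\varphi|^2}+\sqrt k\,|\hat\gamma_j-\gamma_j|\frac{1+D}{|\varphi|}.\qquad\square$$

#### 4.1.2. Proof of Proposition 2.2

*Step 1: smoothing bias.* Let $F_e(\cdot\mid X)$ be the conditional distribution function of $e$, and put $u=X^\top(\eta-\theta)$. Then $G_b(\eta)-G(\eta)=E[X\zeta]$ with
$$\zeta=\int K(z)\{F_e(u-bz\mid X)-F_e(u\mid X)\}dz.$$
Since $p\le R$, we always have $|\zeta|\lesssim b$.

Suppose $|u|\le r/2$, and put $H=1+\|p(\cdot\mid X)\|_{C^\alpha([-r,r])}$. Then $F_e(u-bz\mid X)$ differs from its Taylor polynomial of degree $\lceil\alpha\rceil$ at $u$ by $O(H|bz|^{\alpha+1})$. For $|bz|\le r/2$ this is Taylor's theorem, and otherwise both terms are of that order. All moments of $K$ of positive order vanish, so $|\zeta|\lesssim Hb^{\alpha+1}$.

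In either case $|\zeta|\lesssim Hb^{\alpha+1}+b|u|$. Now (2.3) follows from $|E[X\zeta]|\le R\|\zeta\|_2$.

*Step 2: variance.* Put $Z=W^\top\eta-Y$. By (2.2),
$$\xi_{b,j}(W,Y)=W_ja_1(Z)+W_jh_0(Z)-h_j(Z),$$
where $h_0$ and $h_j$ are the inverse Fourier transforms of
$$\frac{\varphi_K(bt)(\hat\mu-1)+\varphi_K(bt)-\varphi_K(t)}{it}\qquad\text{and}\qquad\frac{\varphi_K(bt)\hat\gamma_j\hat\mu^2}{it}.$$
Given $X$, $\varepsilon$ and the error sample, $Z$ has a density bounded by $R$. Moreover $|\varphi_K(bt)-\varphi_K(t)|\lesssim\bar t$, $\bar t/|t|\le2/(1+|t|)$ and $V_b\ge1/2$. Plancherel's identity and Lemma 2.1 therefore give
$$E\xi_{b,j}(W,Y)^2\lesssim1+E\int(h_0^2+h_j^2)\lesssim V_b.$$
So the expected variance of $\bar\xi_{b,j}$, given the error sample, is $O(V_b/k)$.

*Step 3: effect of the estimated multipliers.* We have
$$a_b(z)=\frac12-\tau+\lim_{\delta\downarrow0}\frac1{2\pi}\int_{|t|>\delta}\frac{\varphi_K(bt)}{it}\mathrm e^{itz}dt.$$
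The truncated integrals are bounded uniformly in $z$ and $\delta$, by partial integration against the sine integral. We may thus take expectations under the limit.

Put $Z_0=X^\top\eta-Y$, $U_0(t)=E\mathrm e^{itZ_0}$ and $U_j(t)=E[X_j\mathrm e^{itZ_0}]$. Independence gives $E\mathrm e^{itZ}=U_0\varphi$ and $E[W_j\mathrm e^{itZ}]=U_j\varphi+U_0\gamma_j$. Since $EW=EX$,
$$E[\bar\xi_{b,j}\mid\varepsilon^*]-G_{b,j}(\eta)=\frac1{2\pi}\int\frac{\varphi_K(bt)}{it}\big\{U_j(\varphi\hat\mu-1)+U_0\hat\mu(\gamma_j-\hat\gamma_j\varphi\hat\mu)\big\}dt.$$
Conditioning on $X$, Minkowski's inequality and $\int p^2\le R$ show that $\int(|U_0|^2+|U_j|^2)dt\lesssim1$. By the Cauchy–Schwarz inequality and Lemma 2.1, the last display has second moment $O(V_b/k)$. $\square$

#### 4.1.3. Proof of Theorem 2.3

We first analyse the iteration with arbitrary vectors $g_l$ in place of the estimated scores.

**Lemma 4.1.** *Let $\eta_L=0$ and $\eta_{l-1}=\Pi(\eta_l-R^{-3}g_l)$. Suppose that*
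$$\|g_l-G(\eta_l)\|_*\le l\psi+\tfrac\kappa4|\eta_l-\theta|,\qquad l=1,\dots,L. \tag{4.2}$$
*Then $|\eta_0-\theta|\le R(1-\kappa/2)^L+8\psi/\kappa^2$. The same holds if all norms are replaced by their root mean squares.*

*Proof.* Let $|\eta|\le R$ and $\Delta=\eta-\theta$. Then $G(\eta)=\Gamma\Delta$, where
$$\Gamma=E\Big[XX^\top\int_0^1p(uX^\top\Delta\mid X)du\Big]\preceq R^3I.$$
Put $T=4R^4/r$. On $\{|X^\top\Delta|\le T\}$ the inner integral is at least $r^2/T$. For unit vectors $v$,
$$E[(v^\top X)^2\mathbf 1\{|X^\top\Delta|>T\}]\le R^2\cdot 2R^2/T=r/2.$$
Thus $\Gamma\succeq r^4I/(8R^4)$, and $|\eta-R^{-3}G(\eta)-\theta|\le(1-\kappa)|\Delta|$.

Next let $z\in\mathbb R^d$, let $I$ be the index set kept by $\Pi$, and let $I_0$ be the support of $\theta$. Then $z_I-\theta=(z-\theta)_{I\cup I_0}-z_{I_0\setminus I}$. The last term vanishes if $\bar s=d$. Otherwise $I\setminus I_0$ has at least $\bar s-s$ elements. On this set $z=z-\theta$, and each entry dominates every entry on $I_0\setminus I$ in modulus. Hence $|z_{I_0\setminus I}|^2\le\frac s{\bar s-s}\|z-\theta\|_*^2$. Projection onto the ball does not increase the distance to $\theta$, so
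$$|\Pi z-\theta|\le(1+\kappa/4)\|z-\theta\|_*.$$
Together with (4.2), these bounds give $|\eta_{l-1}-\theta|\le(1-\kappa/2)|\eta_l-\theta|+2l\psi$. Iterating proves the claim, and Minkowski's inequality gives the root mean square version. $\square$

For large $\nu$ we have $k_l\gtrsim s\nu/l^2$ and $k_l\ge4\mathrm e^{2R^2}$ for all $l\le L$. Condition on $\eta_l$, which is independent of batch $l$. Put $\sigma^2=C_0V_b/k_l$ and $\chi=\hat G_b^{(l)}(\eta_l)-G_b(\eta_l)$. If $|\chi_j|>x\sigma$, then at least half of the $J$ independent averages deviate by more than $x\sigma$. By (2.4) and Markov's inequality,
$$P(|\chi_j|>x\sigma)\le(2/x)^J,\qquad x\ge1. \tag{4.3}$$
Consequently,
$$E\|\chi\|_*^2\le2\bar s(2\mathrm e\sigma)^2+d\sigma^2\int_{2\mathrm e}^\infty2x(2/x)^Jdx\lesssim(s+d\mathrm e^{-J})\sigma^2\lesssim l^2V_b/\nu.$$

In $\mathcal D^\beta(R)$ we have $V_{b^*}\lesssim\int_0^{1/b^*}(1+t)^{2\beta-2}dt\lesssim\nu\psi_\nu^2$. Also $(b^*)^{\alpha+1}\le\psi_\nu$ and $C_1b^*\le\kappa/4$ for large $\nu$. With (2.3), this proves (4.2) in root mean square, for a multiple $\psi$ of $\psi_\nu$. Since $(1-\kappa/2)^L\lesssim\nu^{-1/2}$, Lemma 4.1 completes the proof. $\square$

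#### 4.1.4. Preparations for the lower bounds

We use two standard tools (Tsybakov [22], Chapter 2).

- *Le Cam's bound.* If the laws of two samples have total variation distance at most $1/2$, the larger mean squared error is at least $1/16$ of the squared parameter distance. This applies if single observations satisfy $n\chi^2\le\log2$.
- *Fano's inequality.* For a finite family $(P_v)_{v\in\mathcal V}$ and any law $P_0$, every test errs under some $P_v$ with probability at least $1-(n\max_v\mathrm{KL}(P_v,P_0)+\log2)/\log|\mathcal V|$.

Let $X=(X',X'')\in\mathbb R^{d_0}\times\mathbb R^{d-d_0}$ have i.i.d. coordinates with a symmetric $C^\infty$ density supported in $[-1,1]$. Let $f$ be the density of $X'$. Fix a positive, bounded $C^\infty$ density $p_0$ which has $\tau$-quantile zero, equals a constant $c_0$ on $[-1,1]$, and has $(\log p_0)''$ bounded. Under the law $P_0$ we have $Y=X^\top\theta^\circ+e^\circ$, with $e^\circ\sim p_0$ independent of $X$.

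Take $\Psi_0\in C_c^\infty((-1,1))$ equal to one on $[-1/2,1/2]$, and an integer $\ell\ge\beta$. With $T_ag=g(\cdot-a)$, put
$$\Psi=\mathcal T\Psi_0,\qquad\mathcal T=\prod_{i=1}^\ell(1-T_{2^i}).$$
This is the Prouhet–Thue–Morse construction. The function $\Psi$ is a signed sum of disjointly supported translates of $\Psi_0$, and it equals one on $[-1/2,1/2]$. For any continuous, compactly supported $g$, the moments of $\mathcal Tg$ of order below $\ell$ vanish. We always take $b$ so small that $b\operatorname{supp}\Psi\subset[-1,1]$.

**Lemma 4.2.** *Let $H\in C_c^\infty(\mathbb R^{d_0}\times\mathbb R)$ satisfy $\int z^iH(x,z)dz=0$ for $i<\ell$. For $\lambda\in[1,2]$, put*
$$g(w,y)=\int H\big(x,(y-\lambda x^\top\theta^\circ)/b\big)f_\varepsilon(w-x)dx.$$
*Under Assumption B(ii),*
$$\iint g(w,y)^2\max_{\omega\in\Omega}\mathrm e^{2\omega^\top w}\,dw\,dy\lesssim b^{2\beta+1}.$$
*The constant depends on $H$ only through its support and bounds on finitely many derivatives.*

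*Proof.* Let $\hat H_\omega$ be the Fourier transform of $\mathrm e^{\omega^\top x}H(x,z)$. Smoothness and the vanishing moments give
$$|\hat H_\omega(u,t)|\lesssim|t|^\beta(1+|t|)^{-\beta-1}(1+|u|)^{-A-d_0}.$$
The Fourier transform of $\mathrm e^{\omega^\top w}g$ at $(u-t\lambda\theta^\circ,t)$ equals $b\hat H_\omega(u,bt)\,E\mathrm e^{(\omega+iu-it\lambda\theta^\circ)^\top\varepsilon'}$. Its modulus is thus at most a multiple of $b^{\beta+1}(1+|bt|)^{-\beta-1}(1+|u|)^{-d_0}$. Apply Plancherel's identity and sum over $\Omega$. $\square$

The function $g$ vanishes for $y$ outside a bounded set. Suppose that the conditional density of $Y$ given $X'$ is bounded below on that set. By Assumption B(i), the density $q$ of $(W',Y)$ is then $\gtrsim\min_\omega\mathrm e^{-2\omega^\top w}$ there. Hence
$$\iint g^2/q\lesssim b^{2\beta+1}. \tag{4.4}$$

#### 4.1.5. Proof of Theorem 2.4

Put $\delta=b^{\alpha+1}$.

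*Step 1: assertion (ii).* Consider the two models
$$Y=X^\top\theta^\circ+e^\circ\pm\delta X_j\Psi(e^\circ/b).$$
For small $b$ the right-hand side increases in $e^\circ$. All conditional quantiles are therefore affine in $X$, and (1.1) holds with $j$th coefficient $\theta_j^\circ\pm\delta$.

For small $|a|$, let $h(\cdot,a)$ be the derivative of the inverse of $z\mapsto z+a\Psi(z)$. Given $X=x$, the variable $Y-X^\top\theta^\circ$ has density
$$p_0(z)+c_0\{h(z/b,\pm b^\alpha x_j)-1\}.$$
The function $h-1$ is smooth, compactly supported in $z$, and zero at $a=0$. So the perturbation is $O(b^\alpha)$ uniformly and $O(1)$ in $C^\alpha(\mathbb R)$. Both laws thus belong to $\mathcal C_s^\alpha(R,r)$.

Let $h_0$ be defined like $h$, with $\Psi_0$ in place of $\Psi$. The map $z\mapsto z+a\Psi(z)$ preserves each interval $[2i-1,2i+1]$. On each such interval, $\Psi$ is zero or a translate of $\pm\Psi_0$. It follows that
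$$h(\cdot,a)-h(\cdot,-a)=\mathcal T\{h_0(\cdot,a)-h_0(\cdot,-a)\}.$$
Hence the function
$$H(x,z)=c_0f(x)b^{-\alpha}\{h(z,b^\alpha x_j)-h(z,-b^\alpha x_j)\}$$
satisfies the conditions of Lemma 4.2, uniformly in $b$.

The two densities of $(W',Y)$ differ by $b^\alpha g$, and all other observations are ancillary. By (4.4), $\chi^2\lesssim b^{2\alpha+2\beta+1}$. Choose $b^{2\alpha+2\beta+1}=c/n$ with $c$ small, and apply Le Cam's bound.

*Step 2: assertion (i).* If $s\log(\mathrm ed/s)$ is below a large constant, (i) follows from (ii). Otherwise $d$ is large and $s>d_0$. Put $d'=d-d_0$ and $s'=(s-d_0)\wedge\lfloor d'/4\rfloor$.

By Lemma 4.10 of Massart [17], there is a set of vectors in $\{0,1\}^{d'}$, each with $s'$ ones, whose mutual Hamming distances exceed $s'/2$ and whose log-cardinality is at least $0.233\,s'\log(d'/s')$. Scale these vectors to length $\delta$ and call the resulting set $\mathcal V$. Its points are $\delta/\sqrt2$-separated, and $\log|\mathcal V|\gtrsim s\log(\mathrm ed/s)$.

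For $v\in\mathcal V$ put $u=v^\top X''$, and let $c_1=1/(2+2\sup|\Psi'|)$. Under $P_v$, let $Y-X^\top\theta^\circ$ have the conditional density
$$p_0(z)-c_0ub^{-1}\Psi'(z/b)\quad\text{if }|u|\le c_1b,\qquad\quad p_0(z-u)\quad\text{otherwise}.$$
In both cases the $\tau$-quantile is $u$, so $\theta=(\theta^\circ,v)$. The Hölder norm near the quantile is $O(1+|u|/\delta)$, and $Eu^2\le\delta^2$. Thus $P_v\in\mathcal C_s^\alpha(R,r)$.

Reveal $X''$ to the statistician and condition on it. In the first case, (4.4) bounds the divergence from $P_0$ by $Cu^2b^{2\beta-1}$. In the second case it is at most $Cu^2$, because $(\log p_0)''$ is bounded. Hoeffding's inequality gives $P(|u|>c_1b)\le2\exp(-c_1^2b^{-2\alpha}/2)$ and $Eu^4\lesssim\delta^4$. Therefore
$$\mathrm{KL}(P_v,P_0)\lesssim\delta^2b^{2\beta-1}+\delta^2\exp(-c_1^2b^{-2\alpha}/4)\lesssim b^{2\alpha+2\beta+1}.$$
Choose $b^{2\alpha+2\beta+1}=c/\nu$ with $c$ small, and apply Fano's inequality. $\square$

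#### 4.1.6. Proof of Theorem 2.5

In the normal case, rotate the coordinates so that $\Sigma$ is diagonal with $\Sigma_{11}>0$. Take $d_0=1$, $\theta^\circ=1$ and $\Omega=\{\pm1\}$. Then Assumption B(ii) holds for every $\beta$.

*Step 1: perturbing a smooth law.* Let $P$ be a smooth law with the design of Section 4.1.4 and coefficient $\theta=\lambda\theta^\circ$, $1\le\lambda<2$. Suppose that the conditional distribution function $F(y\mid x)$ of $Y$ depends on $x$ only through $x'$. For small $b$ and $\delta/b$, define
$$F^+(y\mid x)=F(y\mid x)-\big\{F(x^\top(\theta+\delta\theta^\circ)\mid x)-\tau\big\}\,\Psi\big((y-x^\top\theta)/b\big). \tag{4.5}$$
The expression in braces vanishes identically at $\delta=0$, so it is $O(\delta)$ together with each of its derivatives in $x$. The conditional density changes only on a fixed bounded set, by $O(\delta b^{-i-1})$ in the $C^i$ norm. Also $F^+(x^\top(\theta+\delta\theta^\circ)\mid x)=\tau$.

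So $F^+$ defines a smooth law $P^+$ with coefficient $\theta+\delta\theta^\circ$. For a single observation, with constants depending on $P$,
$$\chi^2(P^+,P)\lesssim\delta^2b^{2\beta-1}\ \text{ in case (i)},\qquad\mathrm{TV}(P^+,P)\lesssim\delta b^{\beta-1/2}\ \text{ in case (ii)}. \tag{4.6}$$
The first bound is (4.4). The second follows from Lemma 4.2 and the Cauchy–Schwarz inequality, and it holds for any $\beta$ once $\ell\ge\beta$.

*Step 2: iteration.* Assume that no law with the asserted property exists. Starting from $P_1=P_0$, we define $P_{j+1}=P_j^+$ with the following parameters.

- In case (i), let $b=1/\log n$ and $\delta=n^{-1/2}b^{-(2\beta-1)/4}$.
- In case (ii), the estimation error is $O_P(n^{-\rho_j})$ under $P_j$ for some $\rho_j\in(0,1/j]$. Let $\delta=n^{-\rho_j/2}$ and $b=\delta^{1/(j+2)}$, and take $\beta$ so large that $n\delta b^{\beta-1/2}\to0$.

Write $\theta^{(j)}$ for the coefficient of $P_j$. As $n\to\infty$, the following four quantities tend to zero: $\delta$, the $C^j$ norm of the change in the conditional density, the total variation distance between the samples of size $n$ from $P_j$ and $P_{j+1}$, and $P_j(|\bar\theta_n-\theta^{(j)}|>\delta|\theta^\circ|/2)$. Fix $n=n_j>n_{j-1}$ such that all four are below $c2^{-j}$, with $c$ small. Denote the corresponding $\delta$ by $\delta_j$.

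The conditional densities converge with all their derivatives, and the limit is positive if $c$ is small. We obtain a smooth law $P_\infty$ with coefficient $\theta^{(\infty)}=(1+\sum_j\delta_j)\theta^\circ$. Since $n_j$ increases, the samples of size $n_j$ from $P_j$ and $P_\infty$ are within $2c2^{-j}$ in total variation. Moreover $|\theta^{(\infty)}-\theta^{(j)}|\ge\delta_j|\theta^\circ|$. Hence
$$P_\infty\big(|\bar\theta_{n_j}-\theta^{(\infty)}|\ge\delta_j|\theta^\circ|/2\big)\to1.$$
In case (i), $\sqrt{n_j}\,\delta_j\to\infty$. In case (ii), $n_j^\rho\delta_j\to\infty$ for every $\rho>0$. So $P_\infty$ has the asserted property, a contradiction. $\square$

#### 4.1.7. Proof of Theorem 2.6

*Step 1: upper bound.* Let $\bar Y$ be $Y$ clipped to $[-y_0,y_0]$, where $y_0=R^2+1$. Since $|X^\top\eta|\le R^2$ and $K$ decays rapidly, clipping changes $a_b(X^\top\eta-Y)$ by $O(b^{\alpha+1})$. Put
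$$D=\Big\lfloor\frac{\log n}{2\log\log n}\Big\rfloor,\qquad b=\frac{2\mathrm e^2y_0}D,$$
and let $Q$ be the Taylor polynomial of $a_b$ of degree $D$ at zero. Assumption A gives $|a_b^{(i)}|\le b^{-i}$ for $i\ge1$. Hence $|Q-a_b|\le\mathrm e^{-D}$ on $[-2y_0,2y_0]$, and $|Q(z)|\le\mathrm e^{1/b}(1+|z|)^D$ on $\mathbb C$.

Let $\tilde\varepsilon$ be an independent copy of $\varepsilon$. For every polynomial $h$ we have $Eh(x+\varepsilon+i\tilde\varepsilon)=h(x)$, because $E\mathrm e^{u^\top(\varepsilon+i\tilde\varepsilon)}=1$. This device is due to Stefanski [21]. The score
$$\xi=E\big[(W+i\tilde\varepsilon)\,Q\big((W+i\tilde\varepsilon)^\top\eta-\bar Y\big)\,\big|\,W,Y\big]$$
therefore satisfies $E\xi=G_b(\eta)+O(b^{\alpha+1})$. The bounds on normal moments give $E|\xi|^2\le(CD)^{D+1}\le n^{1/2+o(1)}$.

Run (2.5) with $\bar s=d$ and $L=\lceil\log^2n\rceil$, using the batch averages of $\xi$. The bound (2.3) does not involve the errors. It shows that (4.2) holds in root mean square with $\psi\lesssim b^{\alpha+1}$, and Lemma 4.1 applies.

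*Step 2: lower bound.* The class is rotation invariant, so we may assume that $\Sigma$ is diagonal with $\Sigma_{11}=\sigma^2>0$. Keep $X_2,\dots,X_d$ as in Section 4.1.4; they will be ancillary. Put $D=\lceil3\log n/\log\log n\rceil$, $T=2\pi D$ and $\delta=T^{-\alpha-1}$. Let
$$X_1=U_0+(U_1+\dots+U_D)/D$$
with independent $U_i$, uniform on $[-1/2,1/2]$. Then $|X_1|\le1$, and the characteristic function of $X_1$ has zeros of order at least $D$ at $\pm T$.

Let $F_0$ be the distribution function of $p_0$, and let $\chi\in C_c^\infty(\mathbb R)$ equal one on $[-2,2]$. We compare the following conditional distribution functions of $Y$ given $X_1=x$:
$$F_0(y-x)\qquad\text{and}\qquad F_0(y-x)-c_0\delta x\,\chi(y)\cos\Big(T\Big(\frac y{1+\delta}-x\Big)\Big).$$
Their densities differ on a bounded set, by $O(T^{-\alpha})$ uniformly and by $O(1)$ in $C^\alpha$. Their $\tau$-quantiles are $x$ and $(1+\delta)x$. Both laws thus belong to the class.

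Let $f_1$ be the density of $X_1$. For each $y$, the difference $g(x,y)$ of the joint densities is a linear combination of the functions $xf_1(x)\mathrm e^{\pm iTx}$. Therefore $\int x^lg(x,y)dx=0$ for $l\le D-2$. Expand the normal density $\phi_\sigma(w-x)$ in $x$ to this order. The $L^1$ distance between the two densities of $(W_1,Y)$ is then at most
$$\frac{2\|\phi_\sigma^{(D-1)}\|_{L^1}}{(D-1)!}\le\frac{2\sigma^{1-D}}{\sqrt{(D-1)!}}=o(1/n).$$
Here we used that the Hermite polynomial of degree $l$ has second moment $l!$ under the standard normal law. Le Cam's bound finishes the proof. $\square$

### 4.2. Proofs for Section 3

#### 4.2.1. Proof of Theorem 3.1

Fix a step $l$ and condition on $\eta=\eta_l$. Write $k=k_l$ and $\Delta=\eta-\theta$, and drop the argument $\eta$. Again $k\gtrsim s\nu/l^2$.

*Step 1: a good event.* Since $M_l/k\ge J$, Hoeffding's inequality gives, for each $t$,
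$$P\big(|\tilde\varphi(t)-\varphi(t)|>k^{-1/2}/2\big)\le4\mathrm e^{-J/16}\le4N^{-5}.$$
By Markov's inequality, $\tilde\varphi-\varphi$ is $N$-Lipschitz with probability $1-O(N^{-2})$. A grid of mesh $N^{-2}$ then shows that, with probability $1-O(N^{-2})$,
$$\sup_{|t|\le N}|\tilde\varphi-\varphi|\le k^{-1/2}.$$
On this event $V_b/4\le\tilde V_b\le9V_b/4$ for all $b\in\mathcal B$. Now apply (4.3) with $x=2\mathrm e$ to all coordinates and all dyadic $b\in[1/N,1]$. With probability $1-O(N^{-2})$ we then also have
$$\|\hat G_b-G_b\|_*\le\sigma_b\qquad\text{for all }b\in\mathcal B.$$
We work on the intersection of these two events.

*Step 2: oracle inequality.* Let $B_b$ be the right-hand side of (2.3). It increases in $b$, while $\sigma_b$ decreases. Thus $\Lambda_b\le2B_b$. By the definition of $\hat b$, every $b\in\mathcal B$ satisfies
$$\|\hat G_{\hat b}-\hat G_b\|_*\le\Lambda_{b\vee\hat b}+2\sigma_{b\wedge\hat b}\le2(\Lambda_b+2\sigma_b).$$
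It follows that $\|\hat G_{\hat b}-G\|_*\le5(B_b+\sigma_b)$.

*Step 3: choice of $b$.* Define $b^*$ as in Theorem 2.3, with the present $\nu$. For a small constant $c\le1/(2R)$, take the dyadic $b$ with $b\le b^*\vee c|\Delta|<2b$. For $|t|\le1/b$ we have $|t||\Delta|\le2/c$. By (2.1),
$$|\varphi_\varepsilon(t\eta)|\ge\mathrm e^{-2R/c}R^{-1}(1+|t|)^{-\beta}\qquad\text{for }|t|\le1/b.$$
Now $1/b\le2/b^*\le N$, and $(b^*)^\beta\sqrt k\to\infty$ as $\nu\to\infty$, uniformly in $l\le L$. For large $\nu$ the right-hand side therefore exceeds $3k^{-1/2}$, so $b\in\mathcal B$. The same bound gives $V_b\lesssim\nu\psi_\nu^2$, and hence $\sigma_b\lesssim l\psi_\nu$. Finally,
$$B_b\le C_1\big\{\psi_\nu+(c+b^*+2Rc)|\Delta|\big\}.$$

For small $c$ and large $\nu$, (4.2) thus holds at all $L$ steps with a multiple $\psi$ of $\psi_\nu$, outside an event of probability $O(LN^{-2})=O(\psi_\nu^2)$. On that exceptional event $|\tilde\theta-\theta|\le2R$. Lemma 4.1 gives the assertion. $\square$

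#### 4.2.2. Proof of Proposition 3.2

We use the change-of-measure argument of Brown and Low [2]. The law $P_0$ of Section 4.1.4 lies in every $\mathcal C_s^{\alpha'}(R,r)$, since $p_0$ is constant on $[-r,r]$.

Apply (4.5) to $P_0$ with $\delta=b^{\alpha+1}$ and $b^{2\alpha+2\beta+1}=c\log n/n$. Then $P_0^+\in\mathcal C_s^\alpha(R,r)$. By (4.6), $(1+\chi^2)^n\le n^{\rho/2}$ if $c$ is small.

Let $\mathcal A=\{|\bar\theta_n-\theta^\circ|\ge\delta|\theta^\circ|/2\}$. The hypothesis and Markov's inequality give $P_0(\mathcal A)\lesssim n^{-\rho}$. By the Cauchy–Schwarz inequality,
$$P_0^+(\mathcal A)^2\le n^{\rho/2}P_0(\mathcal A)\to0.$$
Outside $\mathcal A$, the error under $P_0^+$ is at least $\delta|\theta^\circ|/2\asymp\psi_{n/\log n}(\alpha,\beta)$. $\square$

## References

[1] Belloni, A., Rosenbaum, M. and Tsybakov, A.B. (2017). Linear and conic programming estimators in high dimensional errors-in-variables models. *J. R. Stat. Soc. Ser. B* **79** 939–956.

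[2] Brown, L.D. and Low, M.G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* **24** 2524–2535.

[3] Chesher, A. (2017). Understanding the effect of measurement error on quantile regressions. *J. Econometrics* **200** 223–237.

[4] Chichignoud, M. and Loustau, S. (2015). Bandwidth selection in kernel empirical risk minimization via the gradient. *Ann. Statist.* **43** 1617–1646.

[5] Dattner, I., Goldenshluger, A. and Juditsky, A. (2011). On deconvolution of distribution functions. *Ann. Statist.* **39** 2477–2501.

[6] Dattner, I., Reiß, M. and Trabs, M. (2016). Adaptive quantile estimation in deconvolution with unknown error distribution. *Bernoulli* **22** 143–192.

[7] Fan, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. *Ann. Statist.* **19** 1257–1272.

[8] Firpo, S., Galvao, A.F. and Song, S. (2017). Measurement errors in quantile regression models. *J. Econometrics* **198** 146–164.

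[9] Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: Oracle inequalities and adaptive minimax optimality. *Ann. Statist.* **39** 1608–1632.

[10] He, X. and Liang, H. (2000). Quantile regression estimates for a class of linear and partially linear errors-in-variables models. *Statist. Sinica* **10** 129–140.

[11] Jain, P., Tewari, A. and Kar, P. (2014). On iterative hard thresholding methods for high-dimensional M-estimation. *Adv. Neural Inf. Process. Syst.* **27**.

[12] Kaul, A. and Koul, H.L. (2015). Weighted $\ell_1$-penalized corrected quantile regression for high dimensional measurement error models. *J. Multivariate Anal.* **140** 72–91.

[13] Koenker, R. and Bassett, G. (1978). Regression quantiles. *Econometrica* **46** 33–50.

[14] Li, M., Ma, Y. and Wang, L. (2026). Quantile regression with measurement errors. arXiv:2607.00188.

[15] Liu, L., Li, T. and Caramanis, C. (2019). High dimensional robust M-estimation: Arbitrary corruption and heavy tails. arXiv:1901.08237.

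[16] Loh, P.-L. and Wainwright, M.J. (2012). High-dimensional regression with noisy and missing data: Provable guarantees with nonconvexity. *Ann. Statist.* **40** 1637–1664.

[17] Massart, P. (2007). *Concentration Inequalities and Model Selection*. Berlin: Springer.

[18] Meister, A. (2007). Deconvolving compactly supported densities. *Math. Methods Statist.* **16** 63–76.

[19] Neumann, M.H. (1997). On the effect of estimating the error density in nonparametric deconvolution. *J. Nonparametr. Stat.* **7** 307–330.

[20] Schennach, S.M. (2008). Quantile regression with mismeasured covariates. *Econometric Theory* **24** 1010–1043.

[21] Stefanski, L.A. (1989). Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. *Comm. Statist. Theory Methods* **18** 4335–4358.

[22] Tsybakov, A.B. (2009). *Introduction to Nonparametric Estimation*. New York: Springer.

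[23] Wang, H.J., Stefanski, L.A. and Zhu, Z. (2012). Corrected-loss estimation for quantile regression with covariate measurement errors. *Biometrika* **99** 405–421.

[24] Wei, Y. and Carroll, R.J. (2009). Quantile regression with measurement error. *J. Amer. Statist. Assoc.* **104** 1129–1143.

[25] Wu, Y., Ma, Y. and Yin, G. (2015). Smoothed and corrected score approach to censored quantile regression with measurement errors. *J. Amer. Statist. Assoc.* **110** 1670–1683.
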